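\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Every Smooth Vector Field is a Lie Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a smooth vector field on any manifold, closed or
open, is the Lie bracket of two smooth vector fields. These can be taken
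with compact support if the given field has compact support. We also
answer the corresponding question for algebraic vector fields on smooth
complex affine curves: two brackets always suffice, and one suffices for
all fields exactly when the curve is rational.
\end{abstract}

\section*{Introduction}

\noindent In~\cite{Br} G. Brown showed that every element of a finite
dimensional complex simple Lie algebra is a bracket. This is the
counterpart for Lie algebras of Ore's conjecture on finite simple
groups~\cite{Or}, proved in~\cite{LOST}. In general, the
\textit{bracket width} of a perfect Lie algebra is the least $w$ such that
each of its elements can be written as
\begin{equation}\label{width}
\xi=[a_1,b_1]+\cdots+[a_w,b_w]\,.
\end{equation}

\noindent The basic infinite dimensional examples are the Lie algebra
$\X(M)$ of smooth vector fields on a manifold $M$ and its ideal $\X_c(M)$
of fields with compact support. That they are perfect is classical
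(cf.~\cite{Gr}). One solves the equation
\begin{equation}\label{main}
[a,b]=\xi
\end{equation}
in coordinate charts by integration, and a partition of unity then leads
to a sum of several brackets. We know of no earlier result giving a single
bracket on a general manifold. For fixed $a$, (\ref{main}) is a linear
transport equation for $b$, and it has global obstructions. For example,
each closed orbit of $a$ imposes a linear condition on $\xi$.

\medskip

\noindent We shall prove (Theorem~\ref{smooth}) that (\ref{main}) has a
smooth solution for every $M$ and every $\xi$, with no assumption on the
zeros or the dynamics of $\xi$. More precisely, \textit{both $\X(M)$ and
$\X_c(M)$ have bracket width one}. We take for $a$ a gradient-like field
and treat its speed as an additional unknown. The orbits of $a$ are led
through small regions where $\xi$ points in each of the coordinate
directions in turn, and all the obstructions are cancelled there by
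explicit changes of speed. Reaching a prescribed average by varying the
time spent in different directions is the basic device of Gromov's convex
integration~\cite[\S2.4]{Gv}. In the present problem it gives an exact
solution in two steps.

\medskip

\noindent For a smooth affine variety, the Lie algebra of algebraic vector
fields is simple~\cite{Jo}. Dubouloz, Kunyavski\u{\i} and Regeta~\cite{DKR}
found among these the first simple Lie algebras of width greater than one,
and raised the problem of computing the width. For the Lie algebra
$\Vect(C)$ of a curve, they showed that the width is one if $C$ is
rational, and is greater than one if $C$ is not rational, has trivial
tangent bundle and has only one place at infinity. Makedonskyi and
Regeta~\cite{MR} obtained the upper bound three for curves with trivial
tangent bundle, and two for plane curves. In Section~3 we treat all smooth
complex affine curves (Theorem~\ref{curves}): \textit{the width of
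$\Vect(C)$ is one if $C$ is rational and two otherwise}. The lower bound
comes from a variant of Riemann's count of parameters for branched
coverings, which is uniform in the ramification at infinity.

\tableofcontents

\section{The Case of a Flow Box}

We begin with a local problem, to which the general one will be reduced.
Let $n\geq2$. We use coordinates $(t,y)=(t,y_1,\ldots,y_{n-1})$ on $\R^n$,
write $\p_0=\p_t$ and $\p_k=\p/\p y_k$, and split a vector field as
$$
\xi=\xi^0\,\p_t+\xi'\,,\qquad \xi'=\sum_{k=1}^{n-1}\xi^k\,\p_k\,.
$$

\begin{lemma}\label{system}
Let $\rho>0$ and $\mu$ be smooth functions, and let $\beta$ be a vector
field with no $\p_t$-component. The fields $a=\rho^{-1}\p_t$ and
$b=\mu\,a+\beta$ satisfy $[a,b]=\xi$ if and only if
\begin{equation}\label{sys}
\p_t\beta=\rho\,\xi'\,,\qquad \p_t\mu=\rho^2\xi^0-\beta(\rho)\,.
\end{equation}
\end{lemma}

\begin{proof}
One has $[a,\mu a]=\rho^{-2}(\p_t\mu)\,\p_t$ and
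$[a,\beta]=\rho^{-1}\p_t\beta+\rho^{-2}\beta(\rho)\,\p_t$. Add these and
compare components.
\end{proof}

\noindent Consider the box $B=[0,\ell]\times Q$, where $Q=[-1,1]^{n-1}$. We
say that a smooth field $\xi$ on $B$ \textit{takes all directions} if there
are a constant $c>0$ and $2n$ disjoint compact intervals
$I_k^{\pm}\subset(0,\ell)$ of positive length such that
\begin{equation}\label{dir}
\xi=\pm c\,\p_k\quad\text{on }I_k^{\pm}\times Q\,,\qquad 0\leq k\leq n-1\,.
\end{equation}
No condition is imposed on the rest of $B$. For such a field, an error of
any size in the interior of the box can be removed.

\begin{proposition}\label{box}
Suppose that $\xi$ takes all directions on $B$, and let $b_0$ be a smooth
field on $B$ with $[\p_t,b_0]=\xi$ near $\p B$. Then there are smooth
fields $a,b$ on $B$ such that $[a,b]=\xi$ everywhere, and $a=\p_t$,
$b=b_0$ near $\p B$.
\end{proposition}

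\begin{proof}
Write $b_0=\mu_0\,\p_t+\beta_0$. Call a smooth function $\rho$ on $B$
admissible if it is positive and equals $1$ near $\p B$. For admissible
$\rho$ we solve (\ref{sys}) by
\begin{align}
\beta_\rho(t,y)&=\beta_0(0,y)+\int_0^t(\rho\,\xi')(s,y)\,ds\,,\label{beta}\\
\mu_\rho(t,y)&=\mu_0(0,y)+\int_0^t
\bigl(\rho^2\xi^0-\beta_\rho(\rho)\bigr)(s,y)\,ds\,.\label{mu}
\end{align}
Near $\p B$ the pairs $(\beta_\rho,\mu_\rho)$ and $(\beta_0,\mu_0)$ have
the same $t$-derivative, namely $(\xi',\xi^0)$. They therefore coincide
near $\{0\}\times Q$ and near $[0,\ell]\times\p Q$, and their difference is
independent of $t$ near $\{\ell\}\times Q$. In particular the defects
$$
D'_\rho=(\beta_0-\beta_\rho)(\ell,\cdot)\,,\qquad
D^0_\rho=(\mu_0-\mu_\rho)(\ell,\cdot)
$$
vanish near $\p Q$. By Lemma~\ref{system} it suffices to find an admissible
$\rho$ for which both defects vanish identically.

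\smallskip

\noindent $1^0$. Let $D'_1=\sum_{k\geq1}m_k(y)\,\p_k$ be the first defect
of the constant function~$1$. For $1\leq k\leq n-1$ choose smooth functions
$\phi_k^{\pm}(t)\geq0$, supported in $I_k^{\pm}$, with
$c\int\phi_k^{\pm}=1$. Choose $\ve>0$ such that $\ve\,\phi_k^{\pm}\leq1$
for all of them. The smooth function
$$
h(u)=\tfrac12\bigl(u+\sqrt{u^2+\ve^2}-\ve\bigr)
$$
satisfies $h(0)=0$, $h>-\ve/2$ and $h(u)-h(-u)=u$. Since the intervals are
disjoint,
$$
\sigma=1+\sum_{k=1}^{n-1}
\bigl(h(m_k)\,\phi_k^++h(-m_k)\,\phi_k^-\bigr)
$$
is at least $1/2$, and it is admissible. By (\ref{dir}),
$$
\int_0^\ell(\sigma-1)\,\xi'\,dt
=\sum_{k=1}^{n-1}\bigl(h(m_k)-h(-m_k)\bigr)\,\p_k=D'_1\,,
$$
so that $D'_\sigma=0$.

\smallskip

\noindent $2^0$. Let $m=D^0_\sigma$. Choose a smooth $\chi:Q\to[0,1]$ which
vanishes near $\p Q$ and equals $1$ on $\supp m$, and choose $R>0$ with
$R^2\geq\max|m|$. The functions
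$$
p_{\pm}=\tfrac12\,(R\,\chi\pm m/R)
$$
vanish near $\p Q$ and satisfy
\begin{equation}\label{ppm}
0\leq p_{\pm}\leq R\,,\qquad p_+^2-p_-^2=m\,.
\end{equation}
Next choose smooth functions $\psi_{\pm}(t)$, supported in $I_0^{\pm}$,
such that
\begin{equation}\label{psi}
\int\psi_{\pm}=0\,,\qquad c\int\psi_{\pm}^2=1\,,\qquad
\psi_{\pm}>-1/R\,.
\end{equation}
To obtain them, fix $u_0\geq0$ of integral $1$, supported in one half of
the interval, and take $u\geq0$ with $\int u^2=1$, supported in a very short
part of the other half. Then $\int u$ is as small as we wish. The function
$u-(\int u)\,u_0$ has integral zero, and it acquires the required $L^2$
norm upon multiplication by a positive factor at most $c^{-1/2}$.

Now set
$$
\rho=\sigma+p_+\psi_++p_-\psi_-\,.
$$
Since $\sigma=1$ on $I_0^{\pm}\times Q$, this function is admissible by
(\ref{ppm}) and (\ref{psi}). On those two slabs $\xi'=0$. Hence
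$\beta_\rho=\beta_\sigma$ on all of $B$, which gives $D'_\rho=0$, and
$\beta_\sigma$ is independent of $t$ on each of the two slabs. It follows
from (\ref{mu}) and (\ref{psi}) that
\begin{align*}
(\mu_\rho-\mu_\sigma)(\ell,\cdot)
&=\sum_{\pm}\int_{I_0^{\pm}}\Bigl(\pm c\,
\bigl(2p_{\pm}\psi_{\pm}+p_{\pm}^2\psi_{\pm}^2\bigr)
-\beta_\sigma(p_{\pm})\,\psi_{\pm}\Bigr)\,dt\\
&=p_+^2-p_-^2=m\,.
\end{align*}
Thus $D^0_\rho=0$ as well.
\end{proof}

\section{Arbitrary Manifolds}

\noindent Manifolds are smooth, Hausdorff and second countable, and have no
boundary unless one is mentioned. To apply Proposition~\ref{box} we must
move the error into flow boxes, and place these boxes so that (\ref{dir})
holds. The next two lemmas do this.

\begin{lemma}\label{transport}
Let $v$ be a vector field on a manifold $U$, and let $O\subset U$ be an open
set which meets every orbit of $v$. Then
$$
\X_c(U)=\X_c(O)+[v,\X_c(U)]\,.
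$$
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the local flow of $v$. Each point has an open neighborhood
$W$ such that, for some real $T$, the map $\Phi_T$ is defined on $W$ and
sends it into $O$. By a partition of unity it suffices to decompose a field
$\eta\in\X_c(W)$. For $s$ between $0$ and $T$ let $\eta_s=(\Phi_s)_*\eta$,
extended by zero. These fields are supported in a fixed compact set, and
$\frac{d}{ds}\eta_s=-[v,\eta_s]$. Hence
$$
\eta=\eta_T+\Bigl[v,\int_0^T\eta_s\,ds\Bigr]\,,
$$
with $\eta_T\in\X_c(O)$.
\end{proof}

\noindent We shall use the disc theorem of Palais and Cerf
(\cite{Pa}, \cite[Ch.~8, Theorem~3.1]{Hi}). It states that if $\iota,\jmath$
are smooth embeddings of the closed $n$-disc in a connected $n$-manifold
$P$, inducing the same orientation in case $P$ is orientable, then
$\jmath=\varphi\circ\iota$ for a diffeomorphism $\varphi$ of $P$ with
compact support.

\begin{lemma}\label{position}
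Let $P$ be a connected manifold of dimension $n\geq2$, and let
$\xi\in\X(P)$ be not identically zero. For $1\leq j\leq q$ let
$K_j\subset\R^n$ be a compact convex set, $\iota_j$ a smooth embedding of a
neighborhood of $K_j$ in $P$, and $w_j$ a nonzero constant vector field on
$\R^n$. If the sets $\iota_j(K_j)$ are disjoint, there are a diffeomorphism
$\varphi$ of $P$ with compact support and a constant $c>0$ such that
$$
(\varphi\circ\iota_j)^*\xi=c\,w_j\quad\text{on }K_j\,,\qquad
1\leq j\leq q\,.
$$
\end{lemma}

\begin{proof}
After enlarging the $K_j$ slightly, we may assume that they are smooth
closed discs. Since $\xi$ is somewhere nonzero, there is a chart in which
$\xi$ is the constant field $e_1$. Choose distinct points $x_j$ in this
chart. As $n\geq2$, there are linear automorphisms $A_j^{+},A_j^{-}$ of
$\R^n$, with determinants of opposite signs, which both send $w_j$ to
$e_1$. For small $\ve>0$ the embeddings
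$$
\jmath_j^{\pm}:K_j\to P\,,\qquad \jmath_j^{\pm}(x)=x_j+\ve A_j^{\pm}x\,,
$$
are defined, and those with different indices $j$ have disjoint images.
They satisfy $(\jmath_j^{\pm})^*\xi=\ve^{-1}w_j$.

Suppose that we have a compactly supported $\varphi$ such that
$\varphi\circ\iota_i$ is one of $\jmath_i^{\pm}$ for each $i<j$. The
complement $P'$ of these $j-1$ discs is connected, because $n\geq2$. It
contains the images of $\varphi\circ\iota_j$ and of $\jmath_j^{\pm}$. By
the disc theorem, a compactly supported diffeomorphism of $P'$ carries
$\varphi\circ\iota_j$ to one of $\jmath_j^{\pm}$. We extend it by the
identity and compose it with $\varphi$. The lemma follows by induction,
with $c=\ve^{-1}$.
\end{proof}

\noindent Now let $M$ have dimension $n\geq2$ and let $\xi\in\X(M)$. Fix a
proper Morse function $f:M\to[0,\infty)$ and a gradient-like field $v$ for
it (cf.~\cite[\S3]{Mi}). Thus $v(f)>0$ away from the critical points, and
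each critical point is the center of a chart in which
\begin{equation}\label{morse}
v=\sum_{i=1}^n\epsilon_i\,x_i\,\frac{\p}{\p x_i}\,,\qquad
\epsilon_i=\pm1\,.
\end{equation}
By a \textit{piece} of $M$ we mean a connected component $N$ of
$f^{-1}[\gamma,\gamma']$, where $\gamma<\gamma'$ are regular values. It is a
compact manifold with boundary, possibly empty, and $v$ is transverse to
$\p N$. In flow coordinates $[v,b]=\xi$ reads $\p_tb=\xi$. So on a two-sided
neighborhood of $\p N$ this equation has a unique solution $b_\p$ which
vanishes on $\p N$.

\begin{proposition}\label{piece}
On each piece $N$ there are smooth fields $a,b$ such that $[a,b]=\xi$, and
$a=v$, $b=b_\p$ near $\p N$. If $\xi$ vanishes on $N$, one can take $b=0$.
\end{proposition}

\begin{proof}
If $\xi$ vanishes on $N$, then so does $b_\p$, and we take $a=v$, $b=0$.
Otherwise $\xi$ is not identically zero on the interior $P$ of $N$, which is
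connected. Let $U$ be the complement in $P$ of the critical points.

\smallskip

\noindent $1^0$. We first choose the boxes. Let
$\gamma=\gamma_0<\cdots<\gamma_d=\gamma'$ consist of $\gamma$, $\gamma'$ and
the critical values of $f$ on $N$. Let $\Sigma$ be the union of the levels
$N\cap f^{-1}\bigl((\gamma_{i-1}+\gamma_i)/2\bigr)$. This is a compact
hypersurface of $U$ transverse to $v$. Along a maximal orbit of $v$ in $U$
the function $f$ increases strictly, and its limits at the two ends are
among the $\gamma_i$. Hence every orbit in $U$ meets $\Sigma$.

For small $\delta$ the flow embeds $(-\delta,\delta)\times\Sigma$ in $U$.
Cover $\Sigma$ by the interiors of finitely many closed coordinate cubes
$Q_j$, and choose disjoint compact intervals $J_j\subset(-\delta,\delta)$ of
positive length. The sets $B_j=J_j\times Q_j$ are disjoint boxes in which
$v=\p_t$. The union $O$ of their interiors meets every orbit in $U$.

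\smallskip

\noindent $2^0$. In each $B_j$ select $2n$ disjoint slabs
$I_k^{\pm}\times Q_j$, with $I_k^{\pm}$ interior to $J_j$, and assign to
them the constant fields $\pm\p_k$. Around each critical point select a
small closed ball in the chart (\ref{morse}), disjoint from the boxes and
from the other balls, and assign to it the field $\p/\p x_1$. Apply
Lemma~\ref{position} to these slabs and balls in $P$.

We replace $v$, the boxes, the charts and the sets $U$, $O$ by their images
under the resulting diffeomorphism $\varphi$, and keep the same notation.
The conclusions of $1^0$ remain true, and $v$ is unchanged near $\p N$. In
addition, $\xi$ now takes all directions on each $B_j$, and
$\xi=c\,\p/\p x_1$ near each zero of $v$.

\smallskip

\noindent $3^0$. Near a zero of $v$, (\ref{morse}) shows that
$-\epsilon_1c\,\p/\p x_1$ solves $[v,b]=\xi$. Choose a smooth field $b_1$ on
$N$ which equals these solutions near the zeros and equals $b_\p$ near
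$\p N$. Then $\xi-[v,b_1]\in\X_c(U)$. By Lemma~\ref{transport} there is
$b_2\in\X_c(U)$ such that $b_0=b_1+b_2$ satisfies
$$
\xi-[v,b_0]\in\X_c(O)\,.
$$
Thus $(v,b_0)$ solves the equation outside the boxes and near their
boundaries. Inside each box we replace it by the pair given by
Proposition~\ref{box}. The resulting fields are smooth and have the
required properties.
\end{proof}

\noindent Since the solutions are prescribed near the boundaries of the
pieces, they fit together.

\begin{theorem}\label{smooth}
Let $M$ be a manifold. Every $\xi\in\X(M)$ is of the form $[a,b]$ with
$a,b\in\X(M)$. If $\xi$ has compact support, then $a$ and $b$ can be chosen
with compact support in any given open neighborhood of $\supp\xi$.
\end{theorem}

\begin{proof}
For the second assertion we may replace $M$ by the given neighborhood. In
dimension one we use formulas (\ref{line}) and (\ref{circle}) of the
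Appendix on each component, and take $a=b=0$ on the components where $\xi$
vanishes.

Let $\dim M\geq2$. Choose regular values $c_0<0<c_1<c_2<\cdots$ of $f$
tending to infinity. The components of the sets $f^{-1}[c_{i-1},c_i]$ form
a locally finite family of pieces covering $M$. Apply
Proposition~\ref{piece} to each of them. On both sides of a level
$f^{-1}(c_i)$ the solutions agree, near that level, with the same smooth
pair $(v,b_\p)$. They therefore define smooth fields $a,b$ on $M$ with
$[a,b]=\xi$.

If $\xi$ has compact support, we take $b=0$ on all but finitely many
pieces, so $b$ has compact support. We then multiply $a$ by a compactly
supported function equal to $1$ near $\supp b$, which does not change
$[a,b]$.
\end{proof}

\begin{corollary}
A Lie monomial in $k$ distinct variables, each occurring once, defines
surjective maps $\X(M)^k\to\X(M)$ and $\X_c(M)^k\to\X_c(M)$.
\end{corollary}

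\begin{proof}
For $k>1$ the monomial is the bracket of two monomials in disjoint sets of
variables. Apply Theorem~\ref{smooth} and induction on $k$.
\end{proof}

\section{Affine Curves}

We turn to the algebraic category. Let $C$ be a smooth irreducible affine
curve over $\C$, and let $\Vect(C)$ be the Lie algebra of regular vector
fields on $C$. Here the answer depends on the genus.

\begin{theorem}\label{curves}
The bracket width of $\Vect(C)$ is one if $C$ is rational, and two
otherwise.
\end{theorem}

\noindent We prove the upper and lower bounds separately. In a local
coordinate $z$ the bracket is the Wronskian,
\begin{equation}\label{wr}
[\alpha\,\p_z,\beta\,\p_z]=(\alpha\beta'-\beta\alpha')\,\p_z
=\alpha^2\,(\beta/\alpha)'\,\p_z\,.
\end{equation}
For any function $h$ this gives the familiar identities
\begin{equation}\label{cov}
[ha,hb]=h^2\,[a,b]\,,\qquad [a,hb]-[b,ha]=2h\,[a,b]\,.
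\end{equation}

\begin{lemma}\label{two}
There are $a_1,a_2\in\Vect(C)$ such that
$$
\Vect(C)=[a_1,\Vect(C)]+[a_2,\Vect(C)]\,.
$$
\end{lemma}

\begin{proof}
Since $C$ is affine, finite jets of a regular vector field can be
prescribed at finitely many points. Take any $a_1\neq0$. Choose $a_2$
nonzero at the zeros of $a_1$, and with a simple zero at some other point.
Then $\omega=[a_1,a_2]$ is nonzero at that point, so it has finitely many
zeros.

Let $\xi\in\Vect(C)$. At each zero $p$ of $\omega$, one of the $a_i$ is
nonzero, and hence equals $\p_z$ in a holomorphic coordinate. So
$[a_1,b_1]+[a_2,b_2]=\xi$ has a holomorphic solution near $p$. Choose
$b_1,b_2\in\Vect(C)$ with the same jets of order $\ord_p\omega$ as these
local solutions, for every such $p$. Then
$$
\xi-[a_1,b_1]-[a_2,b_2]=2h\,\omega
$$
for a regular function $h$, and (\ref{cov}) gives
$\xi=[a_1,b_1+ha_2]+[a_2,b_2-ha_1]$.
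\end{proof}

\noindent Let $X$ be the smooth projective model of $C$, with genus $g$ and
tangent bundle $T$. Let $S=X\setminus C$, viewed as a reduced divisor of
degree $s\geq1$. Fix $m$ so large that
$$
r:=\deg T(mS)=2-2g+ms\geq4g+s\,,
$$
and put $V=H^0(X,T(mS))\subset\Vect(C)$. By the Riemann--Roch theorem,
\begin{equation}\label{dimV}
\dim V=r+1-g\,.
\end{equation}
Let $V^\circ\subset V$ consist of the fields which have order exactly $-m$
at each point of $S$ and have $r$ simple zeros in $C$. Since $T(mS)$ is very
ample, $V^\circ$ is a nonempty Zariski open subset of $V$.

The poles of $a$ and $b$ may largely cancel in $[a,b]$, so the condition
$[a,b]\in V$ does not bound their orders in any evident way. We therefore
need an estimate which is independent of these orders.

\begin{proposition}\label{count}
For every integer $k\geq0$, the variety
$$
P_k=\bigl\{(a,b)\in H^0(X,T(kS))^2\ ;\ [a,b]\in V^\circ\bigr\}
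$$
has dimension at most $r+4-3g$.
\end{proposition}

\begin{proof}
Partition $P_k$ into finitely many smooth locally closed subvarieties on
which the numbers
$$
\nu_p=\min(\ord_pa,\ord_pb)\,,\qquad p\in S\,,
$$
are constant. Let $Y$ be one of them and let $(a,b)\in Y$. We shall bound
the dimension of the tangent space $E$ of $Y$ at this point. Denote by $Z$
the divisor of the $r$ zeros of $[a,b]$ in $C$. These zeros are simple, so
by the first identity in (\ref{cov}) the fields $a$ and $b$ have no common
zero in $C$.

To $(\dot a,\dot b)\in E$ we attach the rational vector field given in local
coordinates by
\begin{equation}\label{w}
w=\frac{\alpha\dot\beta-\beta\dot\alpha}{\alpha\beta'-\beta\alpha'}\,\p_z\,,
\end{equation}
where $\alpha,\beta,\dot\alpha,\dot\beta$ are the coefficients of
$a,b,\dot a,\dot b$. It is well defined, because the numerator is the
coefficient of a section of $T^2$ and the denominator that of a section of
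$T$. It depends linearly on $(\dot a,\dot b)$. On $C$ it is regular except
for at most simple poles on $Z$.

If $w=0$, then $(\dot a,\dot b)=(ha,hb)$ for a rational function $h$. This
function has no pole on $C$, since $a$ and $b$ have no common zero there. It
has no pole at $p\in S$, since $\dot a$ and $\dot b$ have order at least
$\nu_p$. So $h$ is constant, and the map $(\dot a,\dot b)\mapsto w$ has
kernel of dimension at most one.

Now fix $p\in S$ and a coordinate $z$ centered at $p$. Represent
$(\dot a,\dot b)$ by a holomorphic arc $(a_\tau,b_\tau)$ in $Y$. Applying a
fixed element of $\SL_2(\C)$ to all pairs changes neither the bracket, nor
$\nu_p$, nor $w$. We may thus assume, while working at $p$, that
$\ord_pa=\nu_p$. Then $u_\tau=b_\tau/a_\tau$ is holomorphic in $(z,\tau)$
near $(0,0)$. Since $[a_\tau,b_\tau]\in V^\circ$, formula (\ref{wr}) shows
that for small $\tau$ the derivative $u_\tau'$ has at $p$ the fixed order
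$$
e-1:=-m-2\nu_p\geq0\,.
$$
Hence $u_\tau-u_\tau(p)$ is divisible by $z^e$. So is $\dot u-\dot u(p)$,
where $\dot u$ is the derivative in $\tau$ at $\tau=0$. By (\ref{w}) we have
$w=(\dot u/u_0')\,\p_z$. Therefore $w$ vanishes at $p$ as soon as
$\dot u(p)=0$, and this is one linear condition on $(\dot a,\dot b)$.

Thus a subspace of $E$ of codimension at most $s$ is mapped into
$H^0(X,T(Z-S))$. The line bundle $T(Z-S)$ has degree $2-2g+r-s>2g-2$, so its
space of sections has dimension $r-s+3-3g$. We conclude that
$$
\dim E\leq s+1+(r-s+3-3g)=r+4-3g\,.
$$
\end{proof}

\begin{corollary}\label{thin}
The brackets which lie in $V^\circ$ are contained in a countable union of
closed subvarieties of $V$ of codimension at least $2g$.
\end{corollary}

\begin{proof}
They form the union of the images of the $P_k$ under the bracket map, and
each image is constructible. The two members of a pair in $P_k$ are
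linearly independent, so $\SL_2(\C)$ acts freely on $P_k$, and it preserves
the bracket. The nonempty fibers thus have dimension at least $3$. By
Proposition~\ref{count} and (\ref{dimV}), each image has dimension at most
$r+1-3g=\dim V-2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
The width is at most two by Lemma~\ref{two}. If $g=0$ it is one, by formula
(\ref{rat}) of the Appendix. If $g\geq1$, Corollary~\ref{thin} and Baire's
theorem give an element of $V^\circ$ which is not a bracket.
\end{proof}

\begin{remark}
The last step uses the uncountability of $\C$. We do not claim the lower
bound over countable fields such as $\overline{\mathbb{Q}}$.
\end{remark}

\section{Appendix: Formulas in Dimension One}

\noindent We collect here the elementary solutions of (\ref{main}) used
above. Each is checked at once from (\ref{wr}).

\medskip

\noindent On the line, write $\xi=F'\,\p_x$. For any smooth function $\chi$
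equal to $1$ on $\supp\xi$,
\begin{equation}\label{line}
\xi=[\chi\,\p_x\,,\ \chi F\,\p_x]\,.
\end{equation}
If $\xi$ has compact support, $\chi$ can be taken with compact support.

\medskip

\noindent On the circle $\R/\Z$, write $\xi=F'\,\p_x$ with
$F(x+1)=F(x)+\kappa$. If $\kappa=0$, formula (\ref{line}) applies with
$\chi=1$. If $\kappa\neq0$, then
\begin{equation}\label{circle}
\xi=\Bigl[\cos\frac{2\pi F}{\kappa}\ \p_x\,,\
\frac{\kappa}{2\pi}\,\sin\frac{2\pi F}{\kappa}\ \p_x\Bigr]\,,
\end{equation}
and both fields are periodic.

\medskip

\noindent The case of rational curves is due to~\cite{DKR}. A smooth
rational affine curve is the complement in $\C$ of the zeros of a
polynomial $h$. Every regular field on it has the form
$\xi=h^{-2k}F'\,\p_z$ for some $k\geq0$ and some polynomial $F$, and then
\begin{equation}\label{rat}
\xi=[h^{-k}\,\p_z\,,\ h^{-k}F\,\p_z]\,.
\end{equation}

\end{document}
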